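\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Cl{\operatorname{Cl}}
\def\Eff{\operatorname{Eff}}
\def\Bir{\operatorname{Bir}}
\def\vol{\operatorname{vol}}
\def\cone{\operatorname{cone}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{On Cox rings and effective cones of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the effective cone of a Calabi--Yau manifold, unlike that of a K3-surface, need not be governed by any invariant form. Every infinite irreducible right-angled Coxeter group has finite index in the birational automorphism group of some Calabi--Yau manifold whose effective cone is the Tits cone. If the Coxeter diagram has a cycle, the action on divisor classes can be made Zariski dense in the group of matrices of determinant $\pm1$. For one such family in each dimension we determine minimal generators of the Cox ring and study the growth of its Hilbert function. In dimension three, the effective cone is strictly convex and its boundary contains no algebraic arc.
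\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety with finitely generated divisor class group. The sections of all line bundles on $X$ make up its Cox ring
$$
\mathcal{R}(X) \ = \ \bigoplus_{D \in \Cl(X)} H^0(X,D),
$$
and the degrees that occur span the effective cone $\Eff(X)$. In this paper, $X$ is a Calabi--Yau manifold: $K_X$ is trivial and $H^q(X,\OO_X)=0$ for $0<q<\dim X$.

The two-dimensional case was studied by Artebani, Hausen and Laface~\cite{AHL}. They show that the Cox ring of a K3-surface is finitely generated exactly when the effective cone is polyhedral, or equivalently when the automorphism group is finite. The intersection form controls the situation. Automorphisms preserve it, and the effective cone is built from a quadric cone and the classes of $(-2)$-curves, see Kov\'acs~\cite{Ko}.

In higher dimension, the Morrison--Kawamata cone conjecture predicts that $\mathcal{R}(X)$ is finitely generated exactly when the birational automorphism group $\Bir(X)$ is finite. That statement is not proved here. We address the complementary question of what the group, the cone and the Cox ring can look like when finite generation fails.

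The standard examples resemble K3-surfaces. For the Wehler manifolds of Cantat and Oguiso~\cite{CO} and the complete intersections of Y\'a\~nez~\cite{Ya}, a Coxeter group acts and preserves a quadratic form. Our first result shows that in general there is no invariant form of any degree, see Theorems~\ref{cone} and~\ref{dense}.

\begin{introthm}
Let $W$ be an infinite irreducible right-angled Coxeter group of rank~$r$.
\begin{enumerate}
\item There is a Calabi--Yau manifold $X$ of Picard number $r$ such that $W$ has finite index in $\Bir(X)$, acts on $N^1(X)$ as a reflection group, and has $\Eff(X)$ as its Tits cone.
\item If the Coxeter diagram of $W$ contains a cycle, then $X$ can be chosen such that the Zariski closure of $W$ in $\GL(N^1(X))$ contains $\SL_r$.
\end{enumerate}
\end{introthm}

The smallest instances of~(ii) are easy to write down. For $n\ge 3$, let
$$
X_n \ = \ \{f_i(x_i,x_{i+1})=0, \ i\in\ZZ/n\ZZ\} \ \subseteq \ (\PP^2)^n,
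$$
where the $f_i$ are general forms of bidegree $(2,1)$. For $n=2$ the same equations give a K3-surface. Denote the hyperplane classes by $H_i$, and let $W$ be the group generated by the covering involutions of the $n$ projections that forget one factor. Proposition~\ref{pic} and Theorem~\ref{cox} describe the generators of the Cox ring.

\begin{introthm}
The variety $X_n$ is a simply connected Calabi--Yau manifold of dimension $n$, and $H_1,\ldots,H_n$ is a basis of $\Cl(X_n)$. A minimal system of generators of $\mathcal{R}(X_n)$ consists of
\begin{enumerate}
\item three elements in each degree of the orbits $W\cdot H_i$,
\item one element in each degree of the orbits $W\cdot(2H_{i-1}+H_{i+1})$.
\end{enumerate}
\end{introthm}

Other approaches to infinitely generated Cox rings of Calabi--Yau varieties can be found in~\cite{ALU} and~\cite{OYZ}. In dimension three, our cone is of the kind first met by Kac and Vinberg~\cite{KV}; see Theorem~\ref{threefold}.

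\begin{introthm}
The big cone of $X_3$ is the cone over a strictly convex plane domain whose boundary is of class $C^1$ and contains no arc of an algebraic curve. Moreover, $X_3$ has a primitive birational automorphism whose first and second dynamical degrees are different.
\end{introthm}

The earlier examples of different dynamical degrees on a Calabi--Yau threefold that are known to us come from a torus quotient~\cite{OT}.

Finally, we consider the Hilbert function of the Cox ring near the boundary of the cone, that is, the growth of $h^0(\lfloor mD\rfloor+A)$ for a pseudoeffective $\RR$-divisor~$D$. Lesieutre~\cite{Le} found growth of order $m^{3/2}$ on a Calabi--Yau threefold. The exponent $\dim(X)/2$ appears again in~\cite{HS} and~\cite{Ya}, and Jiang and Wang~\cite{JW} obtain values between $1$ and $\dim(X)/2$ for a numerical dimension defined by an upper limit. On $X_n$, the exponent can be transcendental and can come within $O(\log n)$ of the dimension, see Theorem~\ref{growth} and Corollary~\ref{allreals}.

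\begin{introthm}
For each $n\ge3$ there is a transcendental number $\nu_n<n/2$, with $\nu_n\le\log_2(8n)$, such that the following holds for all sufficiently ample $A$.
\begin{enumerate}
\item For $\nu=\nu_n$ and for $\nu=n-\nu_n$, there is an $\RR$-divisor $D$ on $X_n$ such that $h^0(\lfloor mD\rfloor+A)$ lies between two positive multiples of $m^{\nu}$.
\item For every $\nu\in[\nu_n,n-\nu_n]$, there is an $\RR$-divisor $D$ on $X_n$ such that $h^0(\lfloor mD\rfloor+A)=m^{\nu+o(1)}$.
\end{enumerate}
In particular, every real number $\nu\ge1.16$ is such a growth exponent on some Calabi--Yau manifold.
\end{introthm}

The use of covering involutions to compute cones follows~\cite{CO} and~\cite{Ya}. The reflections attached to flops of complete intersections, and the Coxeter groups they generate, also occur in the physics literature~\cite{BCLR,LR}. The way growth is read off from eigenvalues is Lesieutre's. The new point is that the Cartan matrix of the reflections need not be symmetrizable.

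\section{Effective cones and Coxeter groups}
\label{sec:cone}

We write $N^1(X)$ for the real N\'eron--Severi space of $X$ and $\vol$ for the volume function on it. A birational automorphism of a Calabi--Yau manifold is an isomorphism in codimension one. Hence it acts on $N^1(X)$, and it preserves $\Eff(X)$, the volume and the dimensions of spaces of sections.

Let $\Gamma$ be a connected simple graph with vertices $1,\ldots,r$, where $r\ge2$. The group $W=W(\Gamma)$ has generators $s_1,\ldots,s_r$, with relations $s_i^2=1$ for all $i$ and $s_is_j=s_js_i$ whenever $i,j$ are not joined by an edge. These are precisely the infinite irreducible right-angled Coxeter groups, and $\Gamma$ is the Coxeter diagram.

\begin{construction}
\label{constr}
Fix an integer $k$, and let $C$ be either empty or an oriented cycle in $\Gamma$. For $i\in C$, denote the successor of $i$ by $i^+$. We require that either $k\ge3$, or $k=0$ and $\Gamma=C$. Attach a vector of variables $x_i$ to each vertex, and choose the following general forms:
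\begin{itemize}
\item for each $i\notin C$, a quadratic form in $x_i$,
\item for each $i\in C$, a form of bidegree $(2,1)$ in $x_i,x_{i^+}$,
\item for each edge $\{i,j\}$, a collection of $k$ bilinear forms in $x_i,x_j$.
\end{itemize}
Here $x_i$ has $n_i+1$ entries, where $n_i$ is the number of forms that involve $x_i$. One of these $n_i$ forms is quadratic in $x_i$ and the others are linear in $x_i$. Let
$$
X \ \subseteq \ \PP \ := \ \PP^{n_1}\times\cdots\times\PP^{n_r}
$$
be the common zero locus, and let $H_i$ be the hyperplane class of the $i$-th factor. If $k=0$ and $\Gamma=C$ has length $n$, then $X=X_n$.
\end{construction}

\begin{proposition}
\label{cy}
The variety $X$ is a Calabi--Yau manifold of dimension $n\ge3$, and $H_1,\ldots,H_r$ is a basis of $N^1(X)$.
\end{proposition}

\begin{proof}
By Bertini's theorem, $X$ is smooth of the expected dimension $n$. This is the number of forms involving two vertices, so $n\ge3$. The degrees of the forms in $x_i$ add up to $n_i+1$, so $K_X$ is trivial.

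The terms of the Koszul resolution of $\OO_X$ correspond to subsets $I$ of the set of forms. Such a term has nonzero cohomology only if, for each $i$, the set $I$ contains all or none of the forms involving $x_i$. As $\Gamma$ is connected, $I$ is then empty or the full set. Thus $h^q(\OO_X)$ equals one for $q=0,n$ and vanishes otherwise.

Let $L_e$ be the degree of a form $e$. We claim that the Iitaka dimensions on $X$ satisfy
$$
\kappa(H_i)\ge2, \qquad \kappa(L_e)\ge3 .
$$
The class of $X$ is $\prod L_e$. Its expansion has nonnegative coefficients, with one term for each way of assigning every form to one of its vertices. A vertex $j$ never receives more than $n_j$ forms. For $k\ge3$, assign the bilinear forms of one edge at $i$ to the other end of that edge. This shows $H_i^3\cdot X\ne0$, which gives the claim. For $X_n$, assign $f_{i-1},f_i,f_{i+1}$ to $i-1$, $i+1$, $i+2$ respectively. This shows $H_i^2H_{i+1}\cdot X\ne0$, and the claim follows again.

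A globally generated line bundle $L$ has $H^q(X,-L)=0$ for $q<\kappa(L)$. So the Euler sequence gives $H^1(\Omega_{\PP}|_X)=\CC^r$, with basis $H_1,\ldots,H_r$, and the conormal sequence gives $H^1(\Omega_{\PP}|_X)\cong H^1(\Omega_X)$.
\end{proof}

We write classes as $D=\sum d_i(D)H_i$. For $i\ne j$, put $a_{ij}:=0$ if $i,j$ are not joined, and otherwise
$$
a_{ij} \ := \
\begin{cases}
2k+1 & \text{if } i\in C \text{ and } j=i^+,\\
2k+4 & \text{if } j\in C \text{ and } i=j^+,\\
2k & \text{in the remaining cases.}
\end{cases}
$$
Set $\alpha_i:=2H_i-\sum_{j\ne i}a_{ij}H_j$.

\begin{proposition}
\label{invol}
The projection $p_i\colon X\to Z_i$ that forgets $x_i$ has degree two onto its image and contracts no divisor. Its covering involution $\sigma_i\in\Bir(X)$ satisfies
$$
\sigma_i^*(D) \ = \ D-d_i(D)\,\alpha_i .
$$
\end{proposition}

\begin{proof}
Let $Z_i\subseteq\prod_{j\ne i}\PP^{n_j}$ be the smooth variety defined by the forms not involving $x_i$. The fibre of $p_i$ over $z\in Z_i$ is cut out in $\PP^{n_i}$ by $n_i-1$ linear forms and one quadratic form. For fixed $z$, this tuple is a surjective linear function of the coefficients of the forms involving $x_i$. Hence $p_i$ is onto, and its general fibre consists of two points.

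The tuples whose linear forms have corank $t$ form a set of codimension $t(t+2)$. Their zero locus has dimension $t$, unless the quadratic form vanishes on the resulting $\PP^{t+1}$, which imposes $\binom{t+3}{2}$ further conditions. So for $c\ge1$, the tuples with a zero locus of dimension $c$ have codimension at least $c+2$. By a count on the incidence variety, the same holds for the corresponding locus in $Z_i$. Therefore $p_i$ contracts no divisor.

It follows that $H_i+\sigma_i^*H_i=p_i^*p_{i*}H_i$. The class of $X$ in $Z_i\times\PP^{n_i}$ has the form $(2H_i+B)\prod_e(H_i+A_e)$, with $n_i-1$ factors in the product and with $B,A_e$ pulled back from $Z_i$. Thus
$$
p_{i*}H_i \ = \ B+2\sum_e A_e \ = \ \sum_{j\ne i}a_{ij}H_j .
$$
The classes $H_j$ with $j\ne i$ are fixed by $\sigma_i^*$.
\end{proof}

We have $d_i(\alpha_i)=2$ and $d_j(\alpha_i)=-a_{ij}\le0$. For $i\ne j$, either $a_{ij}=a_{ji}=0$ or $a_{ij}a_{ji}\ge4$. Put $\Pi:=\cone(H_1,\ldots,H_r)$. Under these conditions, Vinberg's theorem~\cite{Vi} says that $s_i\mapsto\sigma_i^*$ is a faithful representation of $W$, that the \emph{Tits cone} $W\cdot\Pi$ is convex, and that every orbit in it meets $\Pi$ exactly once.

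If $i,j$ are not joined, then no form involves both $x_i$ and $x_j$, so $\sigma_i$ and $\sigma_j$ commute. We may therefore identify $W$ with the subgroup of $\Bir(X)$ generated by the $\sigma_i$.

\begin{theorem}
\label{cone}
Let $X$ be as in Construction~\ref{constr}.
\begin{enumerate}
\item We have $\Eff(X)=W\cdot\Pi$.
\item The group $W$ has finite index in $\Bir(X)$.
\item The Cox ring of $X$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A:=\sum H_i$. We first show $A^{n-1}\cdot\alpha_i<0$. The classes $A$ and $s_iA=A-\alpha_i$ have the same volume. Since $\vol^{1/n}$ is concave on the big cone, we get $(A-t\alpha_i)^n\ge A^n$ for small $t>0$, and so $A^{n-1}\cdot\alpha_i\le0$. In case of equality, the Hodge index theorem would give $A^{n-2}\cdot\alpha_i^2<0$, which contradicts the same inequality.

Now let $D$ be the class of an effective divisor. If $d_i(D)<0$, then $s_iD$ is effective and $A^{n-1}\cdot s_iD<A^{n-1}\cdot D$. These degrees are nonnegative integers, so after finitely many steps we reach $\Pi$. As $W\cdot\Pi$ is convex and consists of effective classes, (i) follows.

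For $g\in\Bir(X)$, the class $g^*A$ is $W$-equivalent to an integral class $D\in\Pi$ with $D^n=A^n$. Since $D$ is nef and big, and $H_i$ is nonzero and globally generated, we have $D^{n-1}\cdot H_i\ge1$. Hence $\sum d_i(D)\le D^n$, which leaves finitely many possibilities for $D$. The stabilizer of the ample class $A$ in $\Bir(X)$ is an algebraic group of automorphisms. It is finite, because $H^0(T_X)=H^0(\Omega_X^{n-1})=0$. This proves~(ii).

A finitely generated Cox ring has a rational polyhedral effective cone~\cite[Prop.~2.1]{AHL}. Such a cone, being pointed and of full dimension, is preserved by only finitely many lattice automorphisms. As $W$ is infinite, we obtain~(iii).
\end{proof}

For $k=0$, the matrix $(d_j(\alpha_i))$ is block diagonal. One block is twice an identity matrix. The other is circulant with eigenvalues $2-\zeta-4\zeta^{-1}$, where $|\zeta|=1$. So the determinant is a polynomial in $k$ that does not vanish at $k=0$. Thus the $\alpha_i$ are linearly independent for $X_n$, and for any given $\Gamma$ and $C$ as soon as $k$ is large.

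Zariski closures of linear reflection groups are determined in general in~\cite{ADLM}. We include the short argument needed here.

\begin{theorem}
\label{dense}
Suppose that $C$ is nonempty and that the $\alpha_i$ are linearly independent. Then the Zariski closure of $W$ in $\GL(N^1(X))$ contains $\SL_r$. In particular, $\Bir(X)$ preserves no nonconstant polynomial on $N^1(X)$, and the boundary of $\Eff(X)$ lies in no algebraic hypersurface.
\end{theorem}

\begin{proof}
Set $V:=N^1(X)\otimes\CC$. A nonzero $W$-invariant subspace of $V$ contains some $\alpha_i$. It then contains $\alpha_j$ for every neighbour $j$ of $i$, and so equals $V$. Thus $V$ is irreducible.

Let $G^0\subseteq\SL(V)$ be the identity component of the Zariski closure. As $\Gamma$ is connected and $r\ge3$, the group $W$ contains a nonabelian free group, so $G^0$ is not abelian.

We claim that $G^0$ acts irreducibly. The group $W$ permutes the isotypic components of $V$ under $G^0$ transitively. A reflection can move a component only if that component is a line. If there were several components, they would all be lines, and $G^0$ would be abelian. Hence $V=V_1\otimes V_2$, where $G^0$ acts irreducibly on $V_1$ and trivially on $V_2$, and every element of $W$ is a tensor product. We have $\dim V_1\ge2$. A reflection is not a tensor product of two operators on spaces of dimension at least two, so $\dim V_2=1$. This proves the claim.

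By~\cite[Prop.~6.4]{BH}, a connected irreducible subgroup of $\SL(V)$ normalized by a reflection of order two is either $\SL(V)$ or the special orthogonal group of a nondegenerate symmetric form $B$. In the second case each $s_i$ multiplies $B$ by a scalar. That scalar is one, since $B$ is nonzero on the fixed hyperplane. So
$$
2B(\alpha_i,\alpha_j) \ = \ -a_{ij}\,B(\alpha_j,\alpha_j), \qquad B(\alpha_j,\alpha_j)\ne0 .
$$
By symmetry of $B$, the products of the $a_{ij}$ along $C$ in its two directions agree. These products are $(2k+1)^{|C|}$ and $(2k+4)^{|C|}$, a contradiction.

The last assertion follows because $\SL_r$ is transitive on nonzero vectors.
\end{proof}

\section{Generators of the Cox ring}
\label{sec:cox}

From now on $X=X_n$ with $n\ge3$, and indices are taken modulo $n$. Here
$$
\alpha_i \ = \ 2H_i-H_{i+1}-4H_{i-1}.
$$
We write the equations in two ways,
$$
f_i \ = \ x_i^{t}\,Q_i(x_{i+1})\,x_i \ = \ \ell_i(x_i)^{t}\,x_{i+1},
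$$
where $Q_i$ is a symmetric matrix of linear forms and $\ell_i$ is a vector of three quadratic forms.

\begin{proposition}
\label{pic}
The manifold $X_n$ is simply connected, and $H_1,\ldots,H_n$ is a basis of $\Cl(X_n)$.
\end{proposition}

\begin{proof}
Let $Y\subseteq(\PP^2)^n$ be defined by $f_1,\ldots,f_{n-1}$. Three general conics have no common point, so $Y$ is a tower of $\PP^1$-bundles over $\PP^2$. It is simply connected of dimension $n+1$, and the $H_i$ form a basis of $H^2(Y,\ZZ)$. The variety $X$ is the preimage of a general very ample divisor under
$$
(x_n,x_1)\colon Y\to S:=\PP^2\times\PP^2 .
$$
By the Lefschetz theorem with large fibres~\cite[Part~II, Thm.~1.1]{GM}, the map $\pi_q(X)\to\pi_q(Y)$ is bijective for $q<2\dim Y-\dim(Y\times_SY)-1$. So it suffices to show $\dim(Y\times_SY)\le2n-2$.

Stratify the pairs $(x,x')$ by the set $T\subseteq\{2,\ldots,n-1\}$ of indices with $x_j\ne x_j'$. The stratum with $T$ empty has dimension $n+1\le2n-2$. For nonempty $T$, the pairs in $(\PP^2)^n$ depend on $2n+2|T|$ parameters. Such a pair imposes two independent conditions on $f_i$ if $\{i,i+1\}$ meets $T$, which happens for at least $|T|+1$ values of $i$. It imposes one condition on each of the remaining forms. For general $f_i$, the stratum thus has dimension at most
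$$
2n+2|T|-(n-1)-(|T|+1) \ = \ n+|T| \ \le \ 2n-2. \qedhere
$$
\end{proof}

Besides the coordinates, we need the sections that define the ramification of the double covers $p_i$. On $X$, the vectors $\ell_{i-1}(x_{i-1})$ and $Q_i(x_{i+1})x_i$ are both orthogonal to $x_i$. So their cross product is a multiple of $x_i$:
$$
\ell_{i-1}(x_{i-1})\times Q_i(x_{i+1})\,x_i \ = \ y_i\,x_i,
\qquad
y_i\in H^0(X,N_i),
\qquad
N_i:=2H_{i-1}+H_{i+1}.
$$
The map $v\mapsto\ell_{i-1}\times Q_iv$ has trace zero on the plane orthogonal to $\ell_{i-1}$. The two points of a general fibre of $p_i$ are its eigenvectors, with nonzero eigenvalues. Hence $\sigma_i^*y_i=-y_i\ne0$. In particular, $y_i$ is not a polynomial in $x_{i-1}$ and $x_{i+1}$.

\begin{lemma}
\label{monomials}
For every integral class $D\in\Pi$, the space $H^0(X,D)$ is spanned by monomials in the $y_i$ and the entries of the $x_i$.
\end{lemma}

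\begin{proof}
Assume $D\ne0$. Let $J$ be the set of indices with $d_j(D)>0$, and let $\pi\colon(\PP^2)^n\to(\PP^2)^J$ be the projection. Let $B\subseteq(\PP^2)^J$ be the complete intersection of those $f_j$ with $j,j+1\in J$. The complement of $J$ is a union of maximal cyclic intervals, which we call gaps.

A gap $\{i,\ldots,i+l-1\}$ is involved in the $l+1$ equations $f_{i-1},\ldots,f_{i+l-1}$. Consider their Koszul complex and push it forward along the $l$ factors of the gap. Since $\OO_{\PP^2}(-1)$ and $\OO_{\PP^2}(-2)$ have no cohomology, only the first and the last term contribute. They give
$$
\OO \ \text{ in degree } 0,
\qquad
\OO(-2H_{i-1}-H_{i+l}) \ \text{ in degree } 2l-(l+1)=l-1 .
$$
For $l=1$ the resulting extension on $\PP^2\times\PP^2$ splits, as $H^1(N_i)=0$ there. We fix a splitting, independently of $J$. It defines a section $y_i'\in H^0(X,N_i)$.

The Koszul complex of $X$ is the tensor product of the complex of $B$ and those of the gaps. The direct images just computed are locally free, so the K\"unneth formula yields
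$$
\pi_*\OO_X \ = \ \OO_B\otimes\bigotimes_{\{i\}\text{ a gap}}\bigl(\OO\oplus\OO(-N_i)\,y_i'\bigr).
$$
Thus $H^0(X,D)$ is the direct sum of the spaces $H^0(B,D-\sum_{i\in K}N_i)\prod_{i\in K}y_i'$, where $K$ runs through the sets of gaps of length one.

Twist the Koszul resolution of $\OO_B$ by $D-\sum_{i\in K}N_i$. For $j\in J$, each of $f_{j-1}$ and $f_j$ belongs either to $B$ or to a gap. So every term has degree at least $d_j(D)-3\ge-2$ in $x_j$, and hence has no higher cohomology. Consequently the sections on $B$ are polynomials in the $x_j$.

This proves the assertion with $y_i'$ in place of $y_i$. The case $D=N_i$ shows that $y_i$ is a nonzero multiple of $y_i'$ plus a polynomial, and the lemma follows.
\end{proof}

\begin{theorem}
\label{cox}
The Cox ring of $X_n$ is generated by the $W$-translates of the entries of the $x_i$ and of the sections $y_i$. A minimal system of homogeneous generators has three members in each degree of $W\cdot H_i$, one member in each degree of $W\cdot N_i$, and no others.
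\end{theorem}

\begin{proof}
Each $w\in W$ induces an automorphism of $\mathcal{R}(X)$ that acts by $w$ on the degrees. So generation follows from Theorem~\ref{cone} and Lemma~\ref{monomials}.

Put $\deg D:=\sum d_i(D)$. The intersection numbers of the $H_i$ are invariant under cyclic permutation. Hence $\deg D$ is a positive multiple of $D\cdot(\sum H_i)^{n-1}$, and it is positive on nonzero pseudoeffective classes. Moreover,
$$
\deg(s_iD) \ = \ \deg D+3\,d_i(D).
$$
So an effective integral class outside $\Pi$ has degree at least four.

The class $H_i$ has degree one and is therefore not a sum of two nonzero effective classes. By the proof of Lemma~\ref{monomials}, it has $h^0(H_i)=3$. The class $N_i$ has degree three. In any decomposition of it, the summands lie in $\Pi$ and have degree at most two, so their sections are polynomials in the $x_j$. Thus the decomposable elements of degree $N_i$ span a hyperplane that does not contain $y_i$.
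\end{proof}

\section{The Coxeter element and the threefold $X_3$}
\label{sec:coxeter}

Let $\rho$ be the cyclic shift $H_j\mapsto H_{j+1}$ of $N^1(X_n)$, and put $\tau:=s_1\rho$. Then
$$
\tau H_j=H_{j+1} \quad (1\le j<n), \qquad \tau H_n=4H_n+H_2-H_1 .
$$
Since $\rho s_i\rho^{-1}=s_{i+1}$, the power $g:=\tau^n$ is the Coxeter element $s_1s_2\cdots s_n\in W$. The characteristic polynomial of $\tau$ is
$$
P(z) \ = \ z^n-4z^{n-1}-z+1 .
$$

\begin{lemma}
\label{roots}
The polynomial $P$ is irreducible. It has real roots $a>4$ and $0<b<1$, and every other root $z$ satisfies $b<|z|<1$. Moreover, $ab>1$, and $\log a/\log b$ is transcendental.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $P$ has $n-1$ roots in the open unit disc. As $P(4)<0$, the remaining root is a real number $a>4$. A monic integral factor of $P$ has constant term $\pm1$, so it must vanish at $a$. Hence $P$ is irreducible.

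In the unit disc we have $P(z)=(1-z)(1-F(z))$, where
$$
F(z) \ = \ z^{n-1}\,\frac{4-z}{1-z} \ = \ 4z^{n-1}+3z^n+3z^{n+1}+\cdots .
$$
This function increases from $0$ to $\infty$ on $[0,1)$, and so takes the value $1$ at a unique $b$. For $z\notin[0,1)$ we have $|F(z)|<F(|z|)$. So all other roots have modulus greater than $b$. The moduli of the roots have product one and $n\ge3$, which gives $ab>1$.

Suppose that $a^p=b^{-q}$ with positive integers $p,q$. The left side is mapped outside the unit circle by a proportion $1/n$ of the Galois group of $P$, and the right side by a proportion $(n-1)/n$. This is impossible for $n\ge3$. So $\log a/\log b$ is irrational, and hence transcendental by the Gelfond--Schneider theorem.
\end{proof}

For a root $z$ of $P$, applying the polynomial $P(t)/(t-z)$ at $t=\tau$ to $H_1$ gives the eigenvector
$$
\theta_z \ = \ -\frac1z\,H_1+(z-4)\sum_{j=2}^{n-1}z^{\,n-1-j}H_j+H_n .
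$$
Set $\theta^+:=\theta_a$ and $\theta^-:=-\theta_b$. Let $\xi^+,\xi^-$ be the corresponding coordinate functions in a basis of eigenvectors. By Lemma~\ref{roots}, we have
\begin{equation}
\label{limits}
a^{-nm}g^m v\ \to\ \xi^+(v)\,\theta^+,
\qquad
b^{nm}g^{-m}v\ \to\ \xi^-(v)\,\theta^-
\end{equation}
as $m\to\infty$, uniformly for $v$ in compact sets.

\begin{proposition}
\label{theta}
\begin{enumerate}
\item The classes $\theta^\pm$ are pseudoeffective. The forms $\xi^\pm$ are nonnegative on pseudoeffective classes and positive on big ones.
\item The class $\theta^++\theta^-$ is big.
\item If $v$ is pseudoeffective and $\xi^+(v)>0$, then $v+\theta^-$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $\theta_z$ in $H_1$ is $1/P'(z)$. Since $P'(a)>0>P'(b)$, we have $\xi^\pm(H_1)>0$. Now~\eqref{limits} shows that $\theta^\pm$ are pseudoeffective. As the pseudoeffective cone is pointed, \eqref{limits} also shows that $\xi^\pm$ are nonnegative on it. Being nonzero, they are positive on its interior.

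For $b/a<t<1$, all coefficients of $\theta^++t\theta^-$ are positive, so this class is ample. If one positive combination of two pseudoeffective classes is big, then all are. This gives~(ii).

For~(iii), note that $a^{-nm}g^m\bigl(v+(a/b)^{nm}\theta^-\bigr)$ converges to the big class $\xi^+(v)\theta^++\theta^-$. So $v+(a/b)^{nm}\theta^-$ is big for large $m$.
\end{proof}

Let $\varphi\in\Bir(X_n)$ be the product of the $\sigma_i$ with $\varphi^*=g$. As $\varphi$ is an isomorphism in codimension one, its first and last dynamical degrees are
\begin{equation}
\label{degrees}
\lambda_1(\varphi)=a^n, \qquad \lambda_{n-1}(\varphi)=\lambda_1(\varphi^{-1})=b^{-n}.
\end{equation}
They are different, because $ab>1$.

\begin{theorem}
\label{threefold}
Let $\Omega\subseteq\PP^2(\RR)$ be the projectivized big cone of $X_3$.
\begin{enumerate}
\item The domain $\Omega$ is strictly convex, and $\partial\Omega$ is of class $C^1$.
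\item No open arc of $\partial\Omega$ is contained in an algebraic curve.
\item The birational automorphism $\varphi$ is primitive. Its dynamical degrees $\lambda_1\approx73.14$ and $\lambda_2\approx14.90$ are the largest roots of
$$
z^3-73z^2-10z+1 \qquad\text{and}\qquad z^3-10z^2-73z+1 .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{cone}, $\Omega$ is the Vinberg domain of a triangle with $a_{ij}a_{ji}=4$ for all $i\ne j$. This means that all three vertices are parabolic. By~\cite{Ma2}, the quotient $\Omega/W$ then has finite Hilbert volume. The domain is not a triangle, by Theorem~\ref{dense}. According to~\cite{Ma1}, a properly convex plane domain with these two properties is strictly convex with $C^1$ boundary, and the limit set of the group is all of $\partial\Omega$. This gives~(i), and it shows that the orbit of $[\theta^+]$ is dense in $\partial\Omega$.

Suppose that an open arc $I\subseteq\partial\Omega$ lies on an irreducible algebraic curve $E$. After translating by $W$, we may assume $[\theta^+]\in I$. Then $I$ and $g(I)$ share an arc, so $g(E)=E$. By strict convexity, the supporting line $\xi^+=0$ meets $\partial\Omega$ only in $[\theta^-]$. So by~\eqref{limits}, every other boundary point is moved into $I$ by a power of $g$. Hence $\partial\Omega\subseteq E$, contradicting Theorem~\ref{dense}.

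The polynomials in~(iii) are the characteristic polynomials of $g$ and $g^{-1}$, so the dynamical degrees follow from~\eqref{degrees}. A birational automorphism of a threefold with $\lambda_1\ne\lambda_2$ preserves no nontrivial rational fibration, see~\cite{OT}.
\end{proof}

\section{Growth of the Hilbert function}
\label{sec:growth}

We write $u\asymp v$ if $u/v$ lies between two positive constants. The Hilbert function of $\mathcal{R}(X_n)$ is comparable to the volume on the whole big cone.

\begin{lemma}
\label{h0vol}
We have $h^0(D)\asymp\vol(D)$ as $D$ ranges over all big integral classes on $X_n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{cone} we may assume $D=\sum d_iH_i\in\Pi$. Then $D$ is globally generated and big, so $h^0(D)\le D^n+n\le(n+1)D^n$.

Conversely, $D^n$ is a fixed positive combination of the monomials $\prod d_i^{e_i}$ with $\sum e_i=n$ and $\prod H_i^{e_i}\cdot X\ne0$. For such an exponent vector, general linear projections of the factors define a dominant rational map $X\dashrightarrow\prod\PP^{e_i}$. Therefore
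$$
h^0(D)\ \ge\ \prod\binom{d_i+e_i}{e_i}\ \ge\ \prod\frac{d_i^{e_i}}{e_i!}. \qedhere
$$
\end{proof}

Define
$$
\nu_n \ := \ n\,\frac{\log(1/b)}{\log(a/b)} .
$$
By Lemma~\ref{roots}, this number is transcendental and smaller than $n/2$.

\begin{theorem}
\label{growth}
Let $n\ge3$. In the following statements, $A$ is any divisor on $X_n$ that is sufficiently ample in terms of $D$.
\begin{enumerate}
\item For an $\RR$-divisor $D$ of class $\theta^+$ we have $h^0(\lfloor mD\rfloor+A)\asymp m^{\nu_n}$. For one of class $\theta^-$ we have $h^0(\lfloor mD\rfloor+A)\asymp m^{n-\nu_n}$.
\item For every $\nu\in[\nu_n,n-\nu_n]$ there is a pseudoeffective $\RR$-divisor $D$ with
$$
\lim_{m\to\infty}\frac{\log h^0(\lfloor mD\rfloor+A)}{\log m} \ = \ \nu .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
For sufficiently ample $A$, the classes $\lfloor mD\rfloor+A-mD$ stay in a compact subset of the ample cone. For pseudoeffective $D$, the function $t\mapsto\vol(tD+A')$ is nondecreasing, and it changes only by a bounded factor when $A'$ varies in a compact set of big classes. By Lemma~\ref{h0vol}, it thus suffices to estimate $\vol(tD+A')$ for one big class $A'$.

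For~(i), put $t_m:=(a/b)^{nm}$. By~\eqref{limits},
$$
g^{-m}(t_m\theta^++A') \ = \ b^{-nm}\bigl(\theta^++\xi^-(A')\theta^-+o(1)\bigr).
$$
The limit of the bracket is big by Proposition~\ref{theta}. Hence $\vol(t_m\theta^++A')\asymp b^{-n^2m}=t_m^{\nu_n}$. As $t_{m+1}/t_m$ is constant, monotonicity gives the estimate for all $t\ge1$. The case of $\theta^-$ is the same, with $g^m$ in place of $g^{-m}$.

For~(ii), we alternate between $g$ and a conjugate of $g^{-1}$. Set $g_1:=g$ and $g_2:=hg^{-1}h^{-1}$, with $h\in W$ to be chosen. As in~\eqref{limits}, each $g_i^{\pm1}$ has a leading eigenvalue $\mu_i^\pm$, a pseudoeffective leading eigenvector $\theta_i^\pm$, and a coordinate function $\xi_i^\pm$. Here
$$
\mu_1^+=\mu_2^-=a^n, \qquad \mu_1^-=\mu_2^+=b^{-n}.
$$
By Theorem~\ref{dense}, we can choose $h$ such that $\xi_i^+(\theta_j^+)$ and $\xi_i^-(\theta_j^-)$ are nonzero for $i\ne j$. By Proposition~\ref{theta} and its analogue for $g^{-1}$, these numbers are positive and the classes $\theta_j^++\theta_i^-$ are big.

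Let $\Sigma$ be the compact set of pseudoeffective classes of degree one, and rescale the $\theta_i^\pm$ to lie in $\Sigma$. Choose compact neighbourhoods $U_i^\pm\subseteq\Sigma$ of them such that, for $i\ne j$, the form $\xi_i^\pm$ is positive on $U_j^\pm$ and all classes in $U_j^++U_i^-$ are big. By~\eqref{limits} there is an $m_0$ such that, for $i\ne j$, $m\ge m_0$ and $v\in U_j^\pm$,
\begin{equation}
\label{pingpong}
g_i^{\pm m}v\ \in\ \RR_{>0}\,U_i^\pm,
\qquad
\deg(g_i^{\pm m}v)\ \asymp\ (\mu_i^\pm)^m ,
\end{equation}
with uniform constants.

Write $\nu=u\nu_n+(1-u)(n-\nu_n)$ with $0\le u\le1$. For $l\ge1$ define
$$
\bigl(i(l),m_l\bigr) \ := \
\begin{cases}
\bigl(1,\ m_0+\lfloor ul\rfloor\bigr) & \text{for odd } l,\\
\bigl(2,\ m_0+\lfloor(1-u)l\rfloor\bigr) & \text{for even } l,
\end{cases}
\qquad
w_l:=g_{i(1)}^{m_1}\cdots g_{i(l)}^{m_l}.
$$
By~\eqref{pingpong}, the cones $w_l\bigl(\RR_{>0}U^+_{i(l+1)}\bigr)$ are nested. By compactness they contain a common class $D\in\Sigma$. Choose a big class $A'\in U_2^-$. Then
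$$
w_l^{-1}D\ \in\ \RR_{>0}\,U^+_{i(l+1)},
\qquad
w_l^{-1}A'\ \in\ \RR_{>0}\,U^-_{i(l)} .
$$
Applying~\eqref{pingpong} $l$ times gives
\begin{align*}
-\log\deg(w_l^{-1}D) &= \tfrac{nl^2}{4}\bigl(u\log a+(1-u)\log(1/b)\bigr)+O(l),\\
\log\deg(w_l^{-1}A') &= \tfrac{nl^2}{4}\bigl(u\log(1/b)+(1-u)\log a\bigr)+O(l).
\end{align*}
Put $t_l:=\deg(w_l^{-1}A')/\deg(w_l^{-1}D)$. Then $w_l^{-1}(t_lD+A')$ is $\deg(w_l^{-1}A')$ times an element of the compact set $U^+_{i(l+1)}+U^-_{i(l)}$ of big classes. Consequently,
$$
\vol(t_lD+A')\ \asymp\ \deg(w_l^{-1}A')^n,
\qquad
\log t_l=\tfrac{nl^2}{4}\log(a/b)+O(l).
$$
So $\log\vol(t_lD+A')/\log t_l$ tends to $\nu$. Since $\log t_{l+1}/\log t_l$ tends to one, monotonicity gives the same limit as $t\to\infty$ through all real values.
\end{proof}

\begin{corollary}
\label{allreals}
We have $\nu_n\le\log_2(8n)$. Every real number $\nu\ge1.16$ occurs as the limit in Theorem~\ref{growth}~(ii) for some $n$.
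\end{corollary}

\begin{proof}
Put $s:=\log(1/b)$, so that $\nu_n\le ns/\log4$. If $s\le1/n$, the bound is clear. Otherwise $1-b\ge1/(2n)$, and hence
$$
b^{n-1}=\frac{1-b}{4-b}\ \ge\ \frac{1}{8n}.
$$
Thus $(n-1)s\le\log(8n)$, and the bound follows.

For $n\ge4$, the function $F$ from the proof of Lemma~\ref{roots} satisfies $F(1/2)=7/2^{n-1}<1$. So $b>1/2$ and $\nu_n<n/3$. The intervals $[n/3,2n/3]$ with $n\ge4$ cover $[4/3,\infty)$. For $n=3$ we have $a=4.181\ldots$ and $1/b=2.460\ldots$, which gives $\nu_3=1.158\ldots$ and $3-\nu_3=1.841\ldots$.
\end{proof}

\end{document}
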